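\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tran}{\mathrm{Tran}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\ab}{\lvert\cdot\rvert}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{prob}{Problem}
\newtheorem*{main}{Theorem}
\numberwithin{equation}{subsection}

\begin{document}

\title{On global endoscopic transfer for similitude groups}
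\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that endoscopic transfer is functorial, at every place, for all generic
discrete parameters of the quasi-split groups $\GSp_{2n}$ and $\GSO_{2n}$ over a
number field (up to outer automorphism for $\GSO_{2n}$). Thus the global packets
in the multiplicity formula for these groups are the ones that endoscopy
predicts. Xu proved this under a hypothesis which excludes, for example, lifts
built from several Maass forms of level one. In the remaining case endoscopy
cannot be detected at any place. We treat it by realizing the inverse of the
transfer as a Fourier coefficient of a residual Eisenstein series.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The multiplicity formula conjectured by Langlands, Kottwitz \cite{Kot} and
Arthur \cite{ArtUnip} describes the discrete automorphic spectrum of a reductive
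group $G$ over a number field $F$ in two steps. A global parameter determines a
packet of representations of $G(F_v)$ at each place $v$. A product of local
pairings then selects the automorphic elements in the product of these packets.
For arbitrary $G$ the pairings are normalized by Kaletha's global rigid inner
forms \cite{Kal}, which Taïbi \cite{Tai} made computable. The first step contains
an assertion of a different nature. If the parameter factors through an
endoscopic group $H$, the local packets for $G$ must be the endoscopic transfers
of those for $H$. This is a case of Langlands functoriality between quasi-split
groups, and the study of inner forms by the stable trace formula takes it as an
input.

For symplectic and orthogonal groups this assertion is built into Arthur's
classification \cite{Art}, where packets are characterized by their lifts to
general linear groups. Now let $G$ be $\GSp_{2n}$ or a quasi-split $\GSO_{2n}$,
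with similitude character $\lambda$. The dual group is a general spin group, and
its standard representation is not faithful. The lift to the general linear group
determines a local packet only up to twisting by characters of $\lambda$. In
classical terms, it leaves a sign undetermined in each Euler factor of the spinor
$L$-function.

Xu \cite{Xu1,Xu2} constructed local packets for these groups and proved a
multiplicity formula for each generic discrete parameter $\phi$. The formula
involves a global packet $\Pi=(\Pi_v)_v$, unique up to twisting by a Hecke
character, which we call an \emph{automorphic packet}. An elliptic endoscopic
group of $G$ has the form
\[ H=\{(g_1,g_2)\in G_1\times G_2 \mid \lambda(g_1)=\lambda(g_2)\}, \]
where $G_1$ is a split $\GSO_{2n_1}$ and $G_2$ is of the same kind as $G$.
Suppose that $\phi=\phi_1\boxplus\phi_2$ accordingly, and let $\Pi_i$ be an
automorphic packet for $\phi_i$. Local transfer produces a packet
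$\Tran(\Pi_1\otimes\Pi_2)$, whose component at $v$ is the twist of $\Pi_v$ by some
character $\omega_v$ of $F_v^\times$.

\begin{prob}
Show that the $\omega_v$ can be chosen to be the local components of a Hecke
character.
\end{prob}

Xu \cite[Theorem 1.2]{Xu2} solved this problem when one of $\phi_1,\phi_2$ has no
simple constituent \emph{of $\GL$-type}, that is, none which has the form
$\rho_v\oplus\rho_v^\vee$ at every place. We solve it in general (Theorem
\ref{t:main}).

\begin{main}
For every generic discrete parameter $\phi=\phi_1\boxplus\phi_2$ as above, the
packet $\Tran(\Pi_1\otimes\Pi_2)$ is automorphic.
\end{main}

Constituents of $\GL$-type are common: the tensor product of two distinct Maass
eigenforms of level one is one. The first groups for which the theorem goes
beyond \cite{Xu2} are $\GSp_8$ and the split $\GSO_8$. We give an example in
section \ref{s:example}.

Here is why this case resists a comparison of trace formulas. If all constituents
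of $\phi_1$ are of $\GL$-type, the endoscopic element lies in the identity
component of the centralizer of $\phi_v$ for every $v$. The contribution of $H$
to the trace formula of $G$ is then a stable distribution. The stable term for
$G$ is defined by subtracting the endoscopic contributions, so stability gives no
way to rule out a cancellation between the two.

We therefore relate automorphic forms on $G$ and on $H$ directly. Xu's theorem
reduces the problem to a split $\GSO_{k+a}$ and a parameter $\tau\boxplus\phi'$,
where $\tau$ is simple of degree $k$ and all constituents are of $\GL$-type. From
a generic cusp form $\pi$ with this parameter we build a residual representation
$\Ecal$ of $\GSO_{k+a(k+1)}$. Its Fourier coefficient for the partition
$((k+1)^a,1^k)$ is a space of functions on a group isomorphic to $H$. In section
\ref{s:global} we show that this space is non-zero and cuspidal. In section
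\ref{s:local} we show, at each place, that its constituents transfer to the
packet of $\pi$, up to a fixed global twist. So the automorphic packet of $G$ is
the transfer of \emph{some} automorphic packet of $H$. This suffices, because the
automorphic packets of $H$ with a given parameter are twists of each other.

The idea of obtaining cusp forms from Fourier coefficients of residual
representations is the descent method of Ginzburg, Rallis and Soudry \cite{GRS}.
Ginzburg \cite{Gin} and Jiang \cite{Jia} used such coefficients as kernel
functions for endoscopic lifts between isometry groups. The residual
representations that we use are, on isometry groups, among those studied in
\cite{JLZ}. Our non-vanishing argument rests on theorems of Jiang, Liu and Savin
\cite{JLS} and of Gomez, Gourevitch and Sahi \cite{GGS1,GGS2}, and borrows the
deformation technique of the latter. The coefficient chosen here is useful
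because its stabilizer contains all of $H$, similitudes included, and because
only two orbits contribute to its local analogue.

We use the results of \cite{Art} and \cite{Xu1,Xu2} as stated there, so the
theorem depends on the stabilization of the twisted trace formula just as they
do. As in these works, representations of $\GSO_{2n}$ are considered up to the
outer automorphism at each place. We do not treat non-generic parameters, and we
do not work out the consequences for inner forms.

\section{Notation}

We write $\A$ for the adèles of $F$ and fix a non-trivial character $\psi$ of
$\A/F$. Multiplicative characters need not be unitary, and twists of discrete
automorphic representations are still called discrete. At archimedean places we
use smooth Fréchet representations of moderate growth and continuous maps. The
central character of $\rho$ is $\omega_\rho$.

A \emph{similitude group} is $\GSp_{2n}$ or a quasi-split $\GSO_{2n}^\eta$, where
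$\eta$ is the quadratic character attached to the discriminant. We omit $\eta$
when it is trivial. For $n=0$ the group is $\mathbb{G}_m$ and $\lambda$ is the
identity. Let $\theta$ be the outer automorphism coming from the full orthogonal
group, or the identity in the symplectic case. For a local representation $\pi$
of finite length, $[\pi]$ is the set of irreducible subquotients of
$\pi\oplus\pi^\theta$. We abbreviate $\pi\otimes(\chi\circ\lambda)$ to $\chi\pi$.

The symbols $\times$ and $\rtimes$ denote normalized parabolic induction. In
$\rho\rtimes\pi$, the representation $\rho$ is evaluated on the action of the
parabolic subgroup on the isotropic subspace that it stabilizes. The set
$[\rho_1\times\dots\times\rho_s\rtimes\pi]$ does not depend on the order of the
$\rho_i$. For irreducible $\rho$, conjugation by a Weyl element gives
\begin{equation}\label{e:flip}
[\rho\rtimes\pi]=[\rho^\vee\rtimes\omega_\rho\pi].
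\end{equation}

\section{Preliminaries}

\subsection{Packets for similitude groups}

A \emph{generic discrete parameter} is a formal sum $\phi$ of pairwise
non-isomorphic unitary self-dual cuspidal representations of orthogonal type of
general linear groups. It belongs to $\GSp_{2n}$ if its degree is $2n+1$ and its
central character is trivial. It belongs to $\GSO_{2n}^\eta$ if its degree is
$2n$ and its central character is $\eta$. A discrete automorphic representation
\emph{has parameter $\phi$} if the standard representation maps its Satake
parameters to those of $\phi$ almost everywhere.

For each $v$, Xu attaches to $\phi_v$ a family of local packets, permuted
transitively by twisting. We view them as $\theta$-stable sets of irreducible
representations. We use the following results of \cite{Xu1,Xu2}.

\begin{enumerate}[(X1)]
\item Suppose that $\phi'$ is a subsum of $\phi$, possibly empty, and that
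$\phi_v=\rho\oplus\rho^\vee\oplus\phi'_v$. The local packets for $\phi_v$ are the
sets $[\rho\rtimes\Pi'_v]$, where $\Pi_v'$ is a local packet for $\phi'_v$.
Elements of local packets are irreducible standard modules whose exponents are
less than $1/2$.
\item The local transfer $\Tran$ of packets commutes with twisting and with
parabolic induction \cite[\S 2.1]{Xu2}. The choice of a global $L$-embedding
affects it only through a twist by a Hecke character.
\item Every discrete automorphic representation with parameter $\phi$ belongs to
an automorphic packet for $\phi$, and these packets form a single orbit under
twisting by Hecke characters. The elements of an automorphic packet that pair
trivially with the global centralizer occur in the discrete spectrum, up to
$\theta$ at each place \cite[Theorem 1.1]{Xu2}.
\item If $\phi_1$ or $\phi_2$ has no constituent of $\GL$-type, then
$\Tran(\Pi_1\otimes\Pi_2)$ is automorphic \cite[Theorem 1.2]{Xu2}.
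\end{enumerate}
Xu states (X3) for a fixed central character. Two central characters compatible
with $\phi$ agree on $\mu_2(\A)$, so they differ by the square of a Hecke
character. This gives the formulation above.

\subsection{Parameters of $\GL$-type}
\label{s:GLtype}

\begin{defi}
A representation $\rho$ of $\GL_n(F_v)$ is \emph{almost tempered} if it is a
product of \emph{factors} $\delta_j\ab^{x_j}$, with $\delta_j$ a unitary discrete
series representation and $-1/2<x_j<1/2$. If $v$ is real and $x_j\neq0$, we also
require the coordinates of the infinitesimal character of $\delta_j\ab^{x_j}$ to
have real parts in $(0,\frac12)+\Z$.
\end{defi}

In the last condition the real parts are congruent to each other modulo $\Z$ and
do not lie in $\frac12\Z$. So the condition holds either for the factor or for
its contragredient.

An orthogonal cuspidal representation $\tau$ is \emph{of $\GL$-type} if for every
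$v$ we can write $\tau_v=\rho_{\tau,v}\times\rho_{\tau,v}^\vee$. Its central
character is then trivial, and its degree is even and at least $4$. Since
$\tau_v$ is unitary and generic, we can and do fix $\rho_{\tau,v}$ almost
tempered. If all constituents of $\phi$ are of $\GL$-type, let $\rho_{\phi,v}$ be
the product of the corresponding $\rho_{\tau,v}$. By (X1) the local packets for
$\phi_v$ are the sets $[\rho_{\phi,v}\rtimes\chi]$.

\subsection{Speh representations}

For an essentially square-integrable $\delta$, let $\Delta(\delta,d)$ be the
Langlands quotient of $\delta\ab^{(d-1)/2}\times\dots\times\delta\ab^{(1-d)/2}$.
For an almost tempered $\rho$, let $\Delta(\rho,d)$ be the product of the
$\Delta(\delta_j\ab^{x_j},d)$. The following facts are known.

\begin{enumerate}[(S1)]
\item A product of representations $\Delta(\delta_j\ab^{x_j},d_j)$ with
$\delta_j$ unitary and $|x_j|<1/2$ is irreducible. Indeed it is part of an
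irreducible product of Speh representations and complementary series
\cite{Tad,Vog}.
\item Let $v$ be finite. If $r_1,\dots,r_s$ is the supercuspidal support of
$\rho$, then $\Delta(\rho,d)$ is a subquotient of
$\Delta(r_1,d)\times\dots\times\Delta(r_s,d)$. For $r$ supercuspidal, the non-zero
normalized Jacquet modules of $\Delta(r,d)$ along two-block parabolic subgroups
are the $\Delta(r,e)\ab^{(e-d)/2}\otimes\Delta(r,d-e)\ab^{e/2}$ \cite{Zel,Tad}.
\item Let $v$ be finite and let $r_i$ be supercuspidal of degree $n_i$. Consider
the partition whose $j$-th part is $\sum_{d_i\geq j}n_i$. A degenerate Whittaker
quotient of $\Delta(r_1,d_1)\times\dots\times\Delta(r_s,d_s)$ vanishes unless this
partition dominates the Jordan type of its nilpotent element \cite{MW1,GGS1}. If
all $d_i$ equal $a$ and $n=\sum n_i$, the generalized Whittaker quotient of type
$(n^a)$ is a line. The diagonal $\GL_a$ acts on it by
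$(\prod_i\omega_{r_i})\circ\det$ \cite{CFGK}.
\item Let $v$ be real, and let $\delta$ be an essentially square-integrable
representation of $\GL_2(\R)$ with infinitesimal character $t\pm l/2$, where
$l\geq1$. Put $\alpha=\ab^{t-l/2}$ and $\alpha'=\mathrm{sgn}^{l+1}\ab^{t+l/2}$.
For all $d\geq1$, $\Delta(\delta,d)$ is a quotient of
$(\alpha\circ\det_d)\times(\alpha'\circ\det_d)$ \cite{SS,GOSS}.
\end{enumerate}

\subsection{Fourier coefficients}

Let $V$ be a quadratic space of even dimension over $F$, and endow
$\g=\mathfrak{so}(V)$ with the trace form. For $x\in\g$ put
$\psi_x(\exp u)=\psi(\langle x,u\rangle)$. A \emph{Whittaker pair} $(S,x)$
consists of $S\in\g$, diagonalizable with rational eigenvalues, and $x\in\g$ with
$[S,x]=-2x$. We write $\g^S_{>r}$ and $\g^S_{\geq r}$ for the obvious sums of
eigenspaces of $\mathrm{ad}\,S$.

Let $\Ecal$ be an irreducible space of automorphic forms on $\GSO(V)$. We only
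need pairs for which $S$ is neutral for $x$ or $\mathrm{ad}\,S$ has even
eigenvalues. The \emph{coefficient} of such a pair is the integral against
$\psi_x^{-1}$ over the adèlic quotient of $\exp\g^S_{\geq2}$. We say that $x$
\emph{occurs} in $\Ecal$ if the coefficient of a neutral pair is non-zero on
$\Ecal$. We call it \emph{maximal} if moreover its Jordan type is maximal among
those that occur.

\begin{enumerate}[(F1)]
\item If the coefficient of some pair $(S,x)$ is non-zero, then $x$ occurs
\cite{GGS1}.
\item The Jordan type of a maximal $x$ is special: each even part is exceeded by
an even number of odd parts \cite{JLS}.
\item If $x$ is maximal, the coefficient of every pair $(S,x)$ is non-zero
\cite{GGS2}.
\end{enumerate}

\section{Local descent}
\label{s:local}

\subsection{The setting}
\label{s:setting}

Let $k,a\geq4$ be even integers, and put $m=a/2$ and $d=a+1$. Let $V_1$ and $V_2$
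be split quadratic spaces of dimensions $k$ and $a$. Let $W$ be the irreducible
representation of $\mathfrak{sl}_2$ of dimension $k+1$, with an invariant
quadratic form. Put
\[ V=V_1\oplus(V_2\otimes W). \]
The action on $W$ gives a neutral Whittaker pair $(h,f)$ in
$\g=\mathfrak{so}(V)$. The weights of $h$ on $V$ are $-k,-k+2,\dots,k$. Let $V^-$
be the sum of the weight spaces of negative weight; it has dimension $ka/2$. The
group $U=\exp\g^h_{\geq2}$ is the unipotent radical of the parabolic subgroup
defined by $h$. The group
\[ H=\{(g_1,g_2)\in\GSO(V_1)\times\GSO(V_2)\mid\lambda(g_1)=\lambda(g_2)\} \]
embeds in $\GSO(V)$ by $g_1\oplus(g_2\otimes1)$. It centralizes $h$ and $f$, so it
normalizes $U$ and fixes $\psi_f$.

In this section we fix a place $v$ and identify groups with their $F_v$-points.
Our goal is the following.

\begin{prop}\label{p:local}
Let $\rho$ and $\rho'$ be almost tempered representations of $\GL_{k/2}$ and
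$\GL_m$, and let $\chi,\chi_1,\chi_2$ be characters of $F_v^\times$. Let
\[ \Ecal_v\in[\Delta(\rho,d)\times\rho'\rtimes\chi\omega_\rho^{-m}],\qquad
\sigma_1\in[\rho\rtimes\chi_1],\qquad \sigma_2\in[\rho'\rtimes\chi_2], \]
and let $\sigma$ be an irreducible summand of $(\sigma_1\otimes\sigma_2)|_H$. If
$\Hom_{HU}(\Ecal_v,\sigma\otimes\psi_f)\neq0$, then
\[ [\rho\times\rho'\rtimes\chi]=[\rho\times\rho'\rtimes\chi_1\chi_2]. \]
\end{prop}

Put $\omega=\chi_1\chi_2\chi^{-1}$. The scalars act on $\Ecal_v$ by
$\omega_\rho\omega_{\rho'}\chi^2$ and on $\sigma$ by
$\omega_\rho\omega_{\rho'}\chi_1^2\chi_2^2$. Hence $\omega^2=1$, which settles the
complex case. At the other places, by \eqref{e:flip} it is enough to prove that
\begin{equation}\label{e:goal}
\text{$\omega$ is a product of central characters of self-dual factors of $\rho$
and $\rho'$.}
\end{equation}

Call a flag in $V$ \emph{graded} if it is stable under $h$.

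\begin{lemm}\label{l:geom}
\begin{enumerate}
\item Every isotropic flag in $V$ is $U$-conjugate to a graded one.
\item A totally isotropic subspace $L$ of dimension $kd/2$ with $f^{k/2}L=0$ has
the form $V^-\oplus E$, where $E$ is a Lagrangian of $V_1$.
\end{enumerate}
\end{lemm}
\begin{proof}
The first assertion follows from the Bruhat decomposition, because the
centralizer of $h$ preserves the set of graded flags. For the second, note that
$\ker f^{k/2}=V^-\oplus V_1$. The radical of this space is $V^-$, and
$kd/2=\dim V^-+k/2$ is the largest dimension of an isotropic subspace of it.
\end{proof}

\subsection{Finite places}

We denote twisted coinvariants by the subscript $U,\psi_f$. This functor is exact.

\begin{lemm}\label{l:jacquet}
Let $v$ be finite, let $r_1,\dots,r_s$ be the supercuspidal support of $\rho$,
and let $\pi_2$ be a representation of $\GSO_a$ of finite length. The $H$-module
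$(\Delta(\rho,d)\rtimes\pi_2)_{U,\psi_f}$ has finite length. Up to applying
$\theta$ to either factor, its irreducible subquotients are subquotients of the
restriction to $H$ of
\[ (r_1\times\dots\times r_s\rtimes\omega_\rho^m)\otimes\pi_2 . \]
\end{lemm}
\begin{proof}
The induced representation is the space of sections of an equivariant sheaf on
the set of isotropic subspaces $L$ of dimension $kd/2$. Let $P_L$ be the
stabilizer of $L$. Call $L$ \emph{relevant} if the fibre at $L$ has non-zero
$(U\cap P_L,\psi_f)$-coinvariants. By the localization principle
\cite[6.9]{BZ}, a locally closed $U$-stable set without relevant points
contributes nothing to the coinvariants.

Let $L$ be graded and relevant. The unipotent radical of $P_L$ acts trivially on
the fibre, so $f$ is orthogonal to the part of weight $2$ of its Lie algebra. For
weight reasons $f$ is orthogonal to the other parts. Hence $fL\subset L$. The
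coinvariants of $\Delta(\rho,d)$ under $U\cap\GL(L)$ form its degenerate Whittaker
quotient for $(h|_L,f|_L)$. By (S2) and (S3) we get $f^{k/2}L=0$. By Lemma
\ref{l:geom}, all relevant points therefore lie in the $U$-orbits of the
subspaces $V^-\oplus E$. These make up two $HU$-orbits, one for each family of
Lagrangians $E$.

Fix $L=V^-\oplus E$. We have $L^\perp/L\simeq V_2$, and $U\cap P_L$ acts trivially
on this quotient. The group $H\cap P_L$ is the stabilizer of $E$ in $H$. Let
$\mathfrak{u}$ and $\mathfrak{p}_L$ be the Lie algebras of $U$ and $P_L$.
Integration over $(U\cap P_L)\backslash U$ identifies the contribution of the
orbit of $L$ with the unnormalized induction, from $H\cap P_L$ to $H$, of
\begin{equation}\label{e:fibre}
\delta_{P_L}^{1/2}\cdot
\lvert\det\nolimits_{\mathfrak{u}/\mathfrak{u}\cap\mathfrak{p}_L}\rvert\cdot
\Delta(\rho,d)_{U\cap\GL(L),\psi_f}\otimes\pi_2 .
\end{equation}

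The group $U\cap\GL(L)$ contains $\Hom(V^-,E)$, on which $\psi_f$ is trivial. So
the coinvariants in \eqref{e:fibre} are obtained in two steps. One takes the
Jacquet module along $\GL(E)\times\GL(V^-)$, and then the generalized Whittaker
quotient of type $((k/2)^a)$ for $\GL(V^-)$. We apply these two exact functors to
$\Delta(r_1,d)\times\dots\times\Delta(r_s,d)$.

By (S2) and the geometric lemma, the Jacquet module has a filtration indexed by
integers $e_i\geq0$ with $\sum e_in_i=k/2=\sum n_i$, where $n_i$ is the degree of
$r_i$. In the corresponding term, $\GL(V^-)$ acts by a product of twists of the
$\Delta(r_i,d-e_i)$. By (S3) the term survives only if $d-e_i\geq a$ for all $i$,
which forces all $e_i$ to be $1$. On the surviving term $\GL(E)$ acts, without
normalization, by
\[ (r_1\times\dots\times r_s)\,\lvert\det\rvert^{ka/4-a/2}. \]
By (S3), $g_2\in\GSO(V_2)$ acts on it by
$\omega_\rho(\det g_2)=\omega_\rho(\lambda(g_2))^m$, times a real power of
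$\lvert\lambda(g_2)\rvert$.

It remains to check the normalization. We have
\[ \mathfrak{u}/\mathfrak{u}\cap\mathfrak{p}_L\simeq
\Hom(V^-,V_2)\oplus\Lambda^2(V^-)^*\oplus\big((V^-)^*\otimes E^*\big) \]
as a $\GL(E)$-module. So on $\GL(E)$ the power of $\lvert\det\rvert$ in
\eqref{e:fibre} is
\[ \frac{kd/2+a-1}{2}-\frac{ka}{2}+\frac{ka}{4}-\frac a2=\frac{k/2-1}{2}. \]
This is the exponent of the square root of the modulus character of $H\cap P_L$.
The lemma follows up to a twist by a real power of $\lvert\lambda\rvert$, and the
action of the scalars shows that this power is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local} for finite $v$]
Let $(r_i)_i$ now denote the union of the supercuspidal supports of $\rho$ and
$\rho'$. By Lemma \ref{l:jacquet}, the supercuspidal support of $\sigma$ is
$((r_i)_i;\chi)$. By the definition of $\sigma$ it is $((r_i)_i;\chi\omega)$. Both
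statements hold up to permutations and the moves \eqref{e:flip}. So there is a set
of indices $I$ such that the multiset $(r_i)_{i\in I}$ is stable under duality and
$\omega=\prod_{i\in I}\omega_{r_i}$. Dual pairs cancel in this product, so
$\omega$ is a product of central characters of self-dual $r_i$.

Suppose that a self-dual $r_i$ lies in the support of the factor $\delta\ab^x$.
Since $r_i$ is unitary and $|x|<1/2$, we have $x=0$, and the segment of $\delta$
has odd length and centre $r_i$. Thus $\delta$ is self-dual and
$\omega_\delta=\omega_{r_i}$. This proves \eqref{e:goal}.
\end{proof}

\subsection{Real places}

Let $v$ be real. We make no use of exactness here, so we first present $\Ecal_v$
as a quotient. List the factors of $\rho$, replacing each factor of degree $2$ by
the two characters in (S4). This gives characters
$\alpha_1,\dots,\alpha_{k/2}$ with product $\omega_\rho$. In the same way $\rho'$
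gives $\beta_1,\dots,\beta_m$.

\begin{lemm}\label{l:quotient}
Up to $\theta$, the representation $\Ecal_v$ is a quotient of
\[ J=(\alpha_1\circ\det\nolimits_d)\times\dots\times
(\alpha_{k/2}\circ\det\nolimits_d)\times\beta_1\times\dots\times\beta_m
\rtimes\chi\omega_\rho^{-m}. \]
Up to $\theta$, the representations $\sigma_1$ and $\sigma_2$ are quotients of
$\alpha_1\times\dots\times\alpha_{k/2}\rtimes\chi_1$ and
$\beta_1\times\dots\times\beta_m\rtimes\chi_2$.
\end{lemm}
\begin{proof}
By (S4) it suffices to show that
$\Delta(\rho,d)\times\rho'\rtimes\chi\omega_\rho^{-m}$ is semisimple. By (S1) we
may reorder $\Delta(\rho,d)\times\rho'$ as $A\times B$, where $B$ collects the
terms with $x_j=0$. The representation $B\rtimes\chi\omega_\rho^{-m}$ is unitary
up to a twist, hence semisimple. The coordinates of its infinitesimal character,
on the derived group, have real parts in $\frac12\Z$. Those of $A$ have real parts
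in $(0,\frac12)+\Z$. So no root of the unipotent radical used to form
$A\rtimes(\,\cdot\,)$ is integral. Under this condition parabolic induction
preserves irreducibility \cite{SV}, \cite[\S3]{Mat}. This proves semisimplicity.
The same argument applies to $\rho\rtimes\chi_1$ and $\rho'\rtimes\chi_2$.
\end{proof}

Let $B_H=TN_H$ be the standard Borel subgroup of $H$. Let $X^*(T)$ be the group of
algebraic characters of $T$. Let $\Omega$ be the product of the Weyl groups of the
two full orthogonal groups. It acts on characters of $T$ by permutations and the
moves \eqref{e:flip}. Put $\nu=((\alpha_i)_i,(\beta_j)_j;\chi)$.

\begin{lemm}\label{l:bruhat}
Suppose that $J$ or $J^\theta$ has a non-zero continuous linear form which
transforms by $\psi_f$ under $U$ and by $\delta_{B_H}^{1/2}\nu'$ under $B_H$. Then
$\nu'\in(\Omega\nu)\,X^*(T)$.
\end{lemm}
\begin{proof}
We follow Bruhat's method \cite{Bru}. The linear form $\ell$ is a distribution on
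sections of a line bundle over a compact manifold $X$. A point of $X$ is an
isotropic flag $L_1\subset\dots\subset L_{k/2}=L$ with $\dim L_i=id$, together
with a complete isotropic flag of $L^\perp/L$. Call it relevant if $\psi_f$ is
trivial on its stabilizer in $U$.

At a graded relevant point, $f$ is orthogonal to the Lie algebra of the stabilizer
of the flag. Thus $fL_i\subset L_{i-1}$, and $L=V^-\oplus E$ by Lemma
\ref{l:geom}. Moreover $f^{k/2-i}L\subset L_i\subset\ker f^i$. So $L_i$ is the sum
of the $i$ lowest weight spaces of $V$ and a subspace $E_i\subset E$ of dimension
$i$. These points form two copies of the flag variety of $H$. Hence the relevant
points form finitely many $UB_H$-orbits, and each of them contains a point fixed
by $T$.

Filter $X$ by finitely many $UB_H$-stable open sets so that each successive
difference $\Sigma$ is a submanifold of one of two kinds. Either it is one of the
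orbits just found, or it has no relevant point and its $U$-orbits have constant
dimension. Consider the first open set on which $\ell$ is non-zero. There $\ell$
is supported on $\Sigma$ and has finite order.

Suppose that $\Sigma$ is of the second kind, and let $(Y_i)$ be a basis of
$\mathfrak{u}$. Near any point of $\Sigma$ we can find real smooth functions $u_i$
such that, for $z\in\Sigma$, the element $u(z)=\sum u_i(z)Y_i$ fixes $z$ and
$d\psi_f(u(z))\neq0$. The form $\ell$ vanishes on the image of the operator
\[ \varphi\longmapsto\sum_iY_i\cdot(u_i\varphi)-d\psi_f(u)\varphi . \]
This operator preserves the filtration by order of vanishing along $\Sigma$. On
each graded piece it is a bundle endomorphism. At $z$ it is the sum of the
nilpotent action of $u(z)$, the real scalar $\sum_i(Y_iu_i)(z)$, and a non-zero
imaginary scalar. It is therefore invertible on jets along $\Sigma$, and $\ell$
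vanishes near the chosen point. This is a contradiction.

So $\Sigma$ is the orbit of a $T$-fixed point $y$. Let $P$ and $B_y$ be its
stabilizers in $\GSO(V)$ and in $H$. We claim that the unnormalized inducing
character at $y$, multiplied by
$\lvert\det_{\mathfrak{u}/\mathfrak{u}\cap\mathfrak{p}}\rvert$, restricts to
$\delta_{B_y}^{1/2}\cdot w\nu$ on $T$ for some $w\in\Omega$. Indeed, the absolute
value of the eigenvalue on $E_j/E_{j-1}$ appears with exponent
\[ \Big(\frac{kd/2+a-1}{2}+\frac{d(k/2+1-2j)}{2}\Big)
+\Big(-\frac{ka}{2}+a(j-1)\Big)=\frac k2-j, \]
where the first bracket comes from $\delta_P^{1/2}$ and the second from the
determinant. On the torus of $\SO(V_2)$ the only positive factor is the square
root of the modulus character of its Borel subgroup. The factor
$\prod_i\alpha_i(\det g_2)$ cancels $\omega_\rho(\lambda)^{-m}$. The action of the
scalars shows that no power of $\lvert\lambda\rvert$ remains. This proves the
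claim.

The part of $\ell$ of highest transversal order is an equivariant distribution on
the homogeneous space $\Sigma$. So it is given by integration over $UN_H$ modulo
the stabilizer of $y$. Integrating over the $N_H$-orbit replaces
$\delta_{B_y}^{1/2}$ by $\delta_{B_H}^{1/2}$. Thus $\nu'$ is the product of $w\nu$
and a weight of $T$ in a symmetric power of the conormal space at $y$. Such a
weight is algebraic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local} for real $v$]
We may assume that $\omega=\mathrm{sgn}$. By Casselman's embedding theorem,
$\sigma$ has a non-zero linear form transforming by some character
$\delta_{B_H}^{1/2}\nu'$ under $B_H$. Lemmas \ref{l:quotient} and \ref{l:bruhat}
give $\nu'\in(\Omega\nu)X^*(T)$. By Lemma \ref{l:quotient}, $\sigma$ is also a
quotient of a principal series of $H$ whose character lies in
$\Omega(\nu\cdot\omega\circ\lambda)$. The last paragraph of the previous proof,
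applied to the Bruhat cells of $H$, gives
$\nu'\in\Omega(\nu\cdot\omega\circ\lambda)X^*(T)$.

The homomorphism $\mathrm{sgn}^\epsilon\ab^t\mapsto(-1)^\epsilon e^{i\pi t}$ kills
the algebraic characters of $\R^\times$ and sends $\omega$ to $-1$. Apply it to the
$\alpha_i$ and $\beta_j$. As in the finite case, we find that $-1$ is the product
of a sub-multiset of their images which is stable under inversion. So one of the
images equals $-1$.

If the corresponding character is a factor of $\rho$ or $\rho'$, its exponent is
an integer of absolute value less than $1/2$, and so the factor is
$\mathrm{sgn}$. Otherwise it comes from a factor $\delta$ as in (S4), with
$t+l/2\in\Z$ and $\lvert\mathrm{Re}\,t\rvert<1/2$. Then $t=0$ and $l$ is even, so
$\delta$ is self-dual with central character $\mathrm{sgn}$. In both cases
\eqref{e:goal} holds.
\end{proof}

\section{Global descent}
\label{s:global}

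In this section $\phi=\tau\boxplus\phi'$ is a generic discrete parameter whose
constituents are all of $\GL$-type. Here $\tau$ is simple of degree $k$, and
$\phi'$ is non-empty of degree $a$. We keep $m=a/2$ and $d=a+1$, and put $b=k+a$,
$\rho_v=\rho_{\tau,v}$ and $\rho'_v=\rho_{\phi',v}$.

By \cite{GRS}, the split group $\SO_b$ has a globally generic cuspidal
representation with parameter $\phi$. Cuspidal representations of a reductive
group occur in restrictions of cuspidal representations of any larger reductive
group with the same derived subgroup \cite{HS,LS}. So we can fix a globally
generic cuspidal representation $\pi$ of $\GSO_b(\A)$ with parameter $\phi$. It
lies in an automorphic packet, which we write
\begin{equation}\label{e:packet}
\Pi=([\rho_v\times\rho'_v\rtimes\chi_v])_v .
\end{equation}

\subsection{A residual representation}

Let $V$ be the split quadratic space of dimension $b+2mk=k+a(k+1)$. Put
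$c=km(m+1)/4$.

\begin{prop}\label{p:residue}
There is an irreducible discrete automorphic representation $\Ecal$ of $\GSO(V)$
with the following properties.
\begin{enumerate}
\item A nilpotent element of Jordan type $(b-1,k^a,1)$ occurs in $\Ecal$.
\item For every $v$ we have
$\Ecal_v\in[\Delta(\rho_v,d)\times\rho_v'\rtimes\chi_v\ab^c\omega_{\rho_v}^{-m}]$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the Eisenstein series $E(s)$ attached to
$\tau\ab^{s_m}\times\dots\times\tau\ab^{s_1}\rtimes\pi$, near the point $s^0$
given by $s_j=j$. Its cuspidal constant term is a sum of intertwining operators
$M(w,s)$, indexed by a Weyl group of type $B_m$. The exponents of $\tau_v$ and
$\pi_v$ are less than $1/2$ in absolute value. So the local intertwining integrals
converge near $s^0$ and are non-zero.

The unramified places contribute one factor for each positive root inverted by
$w$. For the roots $z=s_i\pm s_j$ with $i>j$, and for $z=s_j$, these factors are
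respectively
\[ \frac{L^S(z,\tau\times\tau)}{L^S(z+1,\tau\times\tau)}\qquad\text{and}\qquad
\frac{L^S(z,\tau\times\phi)\,L^S(2z,\tau,\Lambda^2)}
{L^S(z+1,\tau\times\phi)\,L^S(2z+1,\tau,\Lambda^2)} . \]
They have a simple pole at $z=1$, and are holomorphic and non-zero at integers
$z\geq2$ \cite{JS,JS2,Sha}. The roots equal to $1$ at $s^0$ are exactly the simple
roots. Put $D(s)=(s_1-1)\prod_{j<m}(s_{j+1}-s_j-1)$. Then $D(s)M(w,s)$ is
holomorphic at $s^0$, and its value there is non-zero exactly when $w$ is the
longest element. Hence $D(s)E(s)$ is holomorphic and non-zero at $s^0$. By
Langlands' criterion its values there are square-integrable up to a twist
\cite[I.4.10, I.4.11]{MW2}. Let $\Ecal$ be an irreducible summand of the space of
these values.

The constant term of $\Ecal$ along the inducing parabolic subgroup is non-zero. On
the Levi subgroup it lies in a twist of $\tau\otimes\dots\otimes\tau\otimes\pi$,
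so it has a non-zero Whittaker coefficient. A regular nilpotent element of the
Levi subgroup has Jordan type $(b-1,k^{2m},1)$. The first property now follows
from (F1).

By (X1), the representation $\tau_v\ab^m\times\dots\times\tau_v\ab\rtimes\pi_v$ is
a standard module, and $\Ecal_v$ is its Langlands quotient. Apply \eqref{e:flip}
to each $\rho_v^\vee\ab^j$. We find that $\Ecal_v$ belongs to
\[ [(\rho_v\ab^m\times\dots\times\rho_v\ab^{-m})\times\rho_v'\rtimes
\chi_v\ab^c\omega_{\rho_v}^{-m}], \]
and that its Langlands exponent has the same norm as the exponent of these
inducing data. The irreducible subquotients of the product in parentheses, other
than $\Delta(\rho_v,d)$, have Langlands exponents of strictly smaller norm.
Passing to subquotients of an induced representation does not increase this norm
\cite[IV.4.13, XI.2.13]{BW}. The second property follows.
\end{proof}

\subsection{The largest nilpotent orbit}

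Recall the classification of nilpotent elements $x\in\mathfrak{so}(V)$. The space
$V$ is an orthogonal sum of odd Jordan blocks and hyperbolic pairs of even blocks.
A pair of even blocks is determined by its size. An odd block is the sum of a
hyperbolic space and the line spanned by its middle vector. Together with the
action of $x$, it is determined by its size and the square class of that line.

\begin{lemm}\label{l:top}
There is a maximal $x$ for $\Ecal$ of Jordan type $(b-1,k+1,k^{a-2},k-1,1)$. For
any such $x$, the sum $V_1$ of the blocks of sizes $k-1$ and $1$ is split.
\end{lemm}
\begin{proof}
Let $x$ occur in $\Ecal$, with neutral element $S$, and let $v$ be a finite place
where $\phi$ is unramified. By Proposition \ref{p:residue}, $\Ecal_v$ is a
subquotient of a representation induced from a character of the stabilizer of an
isotropic flag with steps $(d^{k/2},1^m)$. This induced representation has
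non-zero coinvariants for $(\exp\g^S_{\geq2},\psi_x)$. By the localization
principle, there is such a flag over $F_v$ for which $\psi_x$ is trivial on the
stabilizer in $\exp\g^S_{\geq2}$. The group $\exp\g^S_{>0}$ preserves this
property, so we may take the flag to be stable under $S$. Then $x$ lies in the
nilradical of the Lie algebra of its stabilizer. This has two consequences.
\begin{enumerate}[(a)]
\item The Jordan type of $x$ is dominated by $(b,k^a)$, the transpose of
$(d^k,1^a)$.
\item Over $F_v$, the space $\ker x^{k/2}$ contains a totally isotropic subspace
of dimension $kd/2$.
\end{enumerate}

Choose a maximal $x$ whose Jordan type $(p_1,p_2,\dots)$ dominates $(b-1,k^a,1)$.
Even parts have even multiplicity, so (a) gives $p_1=b-1$. For $2\leq i\leq a+1$
we then have $p_i=k+e_i-e_{i-1}$, with $e_1=0$ and $e_i\in\{0,1\}$. The $p_i$ are
non-increasing, which leaves three possibilities:
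\[ (b-1,k^a,1),\qquad (b-1,k+1,k^{a-2},k-1,1),\qquad (b-1,k+1,k^{a-1}). \]
The first is not special, so it is excluded by (F2). The third is not orthogonal.

For the second, $\ker x^{k/2}$ has dimension $kd/2+1$. Its quotient by its radical
is the plane spanned by the middle vectors of the blocks of sizes $k-1$ and $1$.
By (b) this plane is isotropic at almost all places. Hence it is isotropic over
$F$, and $V_1$ is split.
\end{proof}

\subsection{Non-vanishing}

\begin{prop}\label{p:nonzero}
There is a decomposition $V=V_1\oplus(V_2\otimes W)$ over $F$, as in section
\ref{s:setting}, for which the coefficient of $(h,f)$ is non-zero on $\Ecal$.
\end{prop}
\begin{proof}
Take $x$ and $V_1$ as in Lemma \ref{l:top}. We first put $x$ in a convenient form
on $V_1^\perp$. Let $V_2$ be split of dimension $a$, and let
$Y\in\mathfrak{so}(V_2)$ be regular nilpotent, of Jordan type $(a-1,1)$. On
$V_2\otimes W$ consider $f+Y\otimes\mathrm{pr}_0$, where $\mathrm{pr}_0$ is the
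projection of $W$ on its line of weight zero. The corresponding $F[t]$-module is
generated by the weight space of weight $k$, with relation matrix $t^k(t-Y)$. So
the Jordan type is $(b-1,k+1,k^{a-2})$.

Both $V_2\otimes W$ and $V_1^\perp$ are split, the latter by Witt cancellation. In
each of them the square classes of the two odd blocks are therefore opposite.
After rescaling the form on $V_2$ they agree. So we may identify $V_1^\perp$ with
$V_2\otimes W$ in such a way that
\[ x=f+x',\qquad x'=x|_{V_1}\oplus(Y\otimes\mathrm{pr}_0). \]
Let $Z$ be the sum of a neutral element for $x|_{V_1}$ and a neutral element for
$Y$, the latter acting on the first factor of $V_2\otimes W$. Then $Z$ commutes
with $h$ and $f$ and has even eigenvalues. Moreover $[h,x']=0$ and $[Z,x']=-2x'$.

For rational $t\in[0,1]$ put $S_t=h+tZ$ and $N_t=\exp\g^{S_t}_{>1}$. The
eigenvalues of $\mathrm{ad}\,S_t$ on $f$ and $x'$ are $-2$ and $-2t$. So $x$ is
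orthogonal to $\g^{S_t}_{>2}$, and $\psi_x$ is a character of $N_t(\A)$. Call $t$
\emph{good} if integration against $\psi_x^{-1}$ over $N_t(F)\backslash N_t(\A)$
is non-zero on $\Ecal$. By (F3), $t=1$ is good. We have $N_0=U$, and
$\psi_x=\psi_f$ on $U$, so we must show that $t=0$ is good.

The group $N_t$ changes only at the finitely many $t$ for which $1$ is an
eigenvalue of $\mathrm{ad}\,S_t$. These lie in $(0,1)$, because $h$ and $Z$ have
even eigenvalues. For the same reason the eigenspace for $1$ is
$\mathfrak{a}_-\oplus\mathfrak{a}_+$, where $\mathrm{ad}\,Z$ is negative on
$\mathfrak{a}_-$ and positive on $\mathfrak{a}_+$. For small $\epsilon>0$ we have
$N_{t\pm\epsilon}/N_t\simeq\mathfrak{a}_\pm$.

Suppose that $t+\epsilon$ is good. Then $t$ is good. Expanding along
$\mathfrak{a}_-$, we find an extension of $\psi_x|_{N_t}$ to a character of
$N_{t-\epsilon}(F)\backslash N_{t-\epsilon}(\A)$ which gives a non-zero
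coefficient. Conjugation by $\exp y$, for $y\in\mathfrak{a}_+(F)$, preserves
$\psi_x|_{N_t}$. It multiplies the extension by the character
$u\mapsto\psi(\langle f,[y,u]\rangle)$ of $\mathfrak{a}_-$. The weights of $h$ on
$\mathfrak{a}_-$ are positive, so $\mathrm{ad}\,f$ is injective on
$\mathfrak{a}_-$. Hence all characters of
$\mathfrak{a}_-(\A)/\mathfrak{a}_-(F)$ arise in this way. Every extension thus
gives a non-zero coefficient, and $t-\epsilon$ is good.
\end{proof}

\subsection{Cuspidality}

Fix a decomposition as in Proposition \ref{p:nonzero}. Let $\mathcal{D}$ be the
space of the functions
\[ g\longmapsto\int_{U(F)\backslash U(\A)}\varphi(ug)\,\psi_f(u)^{-1}\,du
\qquad(\varphi\in\Ecal) \]
on $H(F)\backslash H(\A)$. It is non-zero, and its elements are smooth and of
uniform moderate growth.

\begin{prop}\label{p:cusp}
The space $\mathcal{D}$ is cuspidal. Consequently there is an irreducible cuspidal
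representation $\sigma$ of $H(\A)$ such that
$\Hom_{HU}(\Ecal_v,\sigma_v\otimes\psi_f)\neq0$ for all $v$. The two standard
representations map the Satake parameters of $\sigma$ to those of $\tau$ and
$\phi'$ almost everywhere.
\end{prop}
\begin{proof}
Choose a parabolic subgroup of $H$, possibly $H$ itself, which is minimal among
those along which $\mathcal{D}$ has a non-zero constant term. Let $M$ be its Levi
subgroup and $A_M$ the split centre of $M$. The constant terms form a non-zero
$M(\A)$-module $\mathcal{D}_M$ of cuspidal functions. For finite $v$, the
$M(F_v)$-module $\mathcal{D}_M$ is a quotient of a multiple of the Jacquet module
of $(\Ecal_v)_{U,\psi_f}$. This Jacquet module has finite length by Lemma
\ref{l:jacquet}, so $A_M(F_v)$ acts locally finitely.

The group $A_M(F)\backslash A_M(\A)^1$ is compact. So for two finite places $v,v'$
we can find in $\mathcal{D}_M$ an eigenfunction for
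$A_M(\A)^1A_M(F_v)A_M(F_{v'})$. If $v$ and $v'$ have different residue
characteristics, this subgroup is dense in $A_M(\A)$. Hence $\mathcal{D}_M$ has a
non-zero eigenspace for $A_M(\A)$. It consists of rapidly decreasing functions
modulo the centre, and so it maps non-trivially to an irreducible cuspidal
representation $\sigma$ of $M(\A)$.

By Lemma \ref{l:jacquet}, after normalizing by the modulus character, the Satake
parameters of $\sigma$ map to those of $\tau$ and $\phi'$ almost everywhere.
Suppose that $M\neq H$. Apply \cite{Art} to the orthogonal factors of $M$, and
then the classification of isobaric representations \cite{JS}. We find that
$\tau$ or $\phi'$ contains $\mu\boxplus\mu^\vee$ for some cuspidal $\mu$. This is
impossible, because their constituents are self-dual and pairwise distinct. So
$M=H$. The split centre of $H$ consists of the scalars and acts on $\mathcal{D}$
by a character. We thus obtain a non-zero map $\Ecal\to\mathcal{D}\to\sigma$,
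which gives the local maps.
\end{proof}

\section{Functoriality}

\subsection{Proof of the main theorem}

For each $\tau$ of $\GL$-type, choose characters $\chi_{\tau,v}$ such that
$([\rho_{\tau,v}\rtimes\chi_{\tau,v}])_v$ is an automorphic packet. If all
constituents of $\phi$ are of $\GL$-type, let $\chi_{\phi,v}$ be the product of
the corresponding $\chi_{\tau,v}$.

\begin{prop}\label{p:GL}
If all constituents of the generic discrete parameter $\phi$ are of $\GL$-type,
the packet $([\rho_{\phi,v}\rtimes\chi_{\phi,v}])_v$ is automorphic.
\end{prop}
\begin{proof}
We use induction on the number of constituents. There is nothing to prove if there
is at most one. Otherwise write $\phi=\tau\boxplus\phi'$ and use the notation of
section \ref{s:global}.

The representation $\sigma$ of Proposition \ref{p:cusp} occurs in the restriction
of a cuspidal representation $\sigma_1\otimes\sigma_2$ of
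$\GSO_k(\A)\times\GSO_a(\A)$ \cite{HS,LS}. The parameters of $\sigma_1$ and
$\sigma_2$ are $\tau$ and $\phi'$. By (X3) they lie in automorphic packets
\[ \Pi_1=([\rho_v\rtimes\chi_{1,v}])_v,\qquad
\Pi_2=([\rho'_v\rtimes\chi_{2,v}])_v . \]
By Propositions \ref{p:residue} and \ref{p:cusp}, we can apply Proposition
\ref{p:local} at every place with $\chi=\chi_v\ab^c$. We obtain
\[ \Tran(\Pi_1\otimes\Pi_2)_v=[\rho_v\times\rho_v'\rtimes\chi_{1,v}\chi_{2,v}]
=[\rho_v\times\rho_v'\rtimes\chi_v\ab^c], \]
where the first equality is (X2). The right-hand side is the twist of
\eqref{e:packet} by the Hecke character $\ab^c$. So $\Tran(\Pi_1\otimes\Pi_2)$ is
automorphic.

By (X2) and (X3), the same holds for every choice of automorphic packets for
$\tau$ and $\phi'$. By induction we may choose those defined by $\chi_{\tau,v}$
and $\chi_{\phi',v}$. Their transfer is the packet in the statement.
\end{proof}

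\begin{theo}\label{t:main}
Let $G$ be a similitude group over a number field, and let
$H\subset G_1\times G_2$ be an elliptic endoscopic group of $G$. Let $\phi_i$ be a
generic discrete parameter for $G_i$, and assume that $\phi_1\boxplus\phi_2$ is
discrete. If $\Pi_1$ and $\Pi_2$ are automorphic packets for $\phi_1$ and
$\phi_2$, then $\Tran(\Pi_1\otimes\Pi_2)$ is an automorphic packet for
$\phi_1\boxplus\phi_2$.
\end{theo}
\begin{proof}
All identities below are understood up to a twist by a Hecke character, and we
drop the index $v$. Write $\phi_i=\phi_i'\boxplus\phi_i^0$, where $\phi_i'$
collects the constituents of $\GL$-type. Put $\phi'=\phi_1'\boxplus\phi_2'$. Let
$\Pi_i^0$ be an automorphic packet for $\phi_i^0$; it is a Hecke character if the
corresponding group is $\mathbb{G}_m$.

Apply (X4) to the pair $(\phi_i',\phi_i^0)$. Together with Proposition
\ref{p:GL}, (X2) and (X3), it gives
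\[ \Pi_i=[\rho_{\phi_i'}\rtimes\chi_{\phi_i'}\Pi_i^0]. \]
Transfer commutes with parabolic induction and twisting, so
\[ \Tran(\Pi_1\otimes\Pi_2)=[\rho_{\phi'}\rtimes\chi_{\phi'}\Pi^0],\qquad
\text{where }\Pi^0=\Tran(\Pi_1^0\otimes\Pi_2^0). \]
The packet $\Pi^0$ is automorphic by (X4). The packet
$[\rho_{\phi'}\rtimes\chi_{\phi'}]$ is automorphic by Proposition \ref{p:GL}. The
transfer of these two packets is $[\rho_{\phi'}\rtimes\chi_{\phi'}\Pi^0]$. It is
automorphic by (X4), since $\phi_1^0\boxplus\phi_2^0$ has no constituent of
$\GL$-type.
\end{proof}

\subsection{An example in level one}
\label{s:example}

Let $F=\Q$, and let $\pi_1,\dots,\pi_{2r}$ be distinct cuspidal representations of
$\mathrm{PGL}_2(\A)$ generated by Maass forms of level one. Since $\GSO_4$ is a
quotient of $\GL_2\times\GL_2$, each $\pi_{2i-1}\otimes\pi_{2i}$ is a cuspidal
representation of $\GSO_4(\A)$. Its parameter is the cuspidal representation
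$\tau_i=\pi_{2i-1}\boxtimes\pi_{2i}$ of $\GL_4(\A)$ constructed by Ramakrishnan
\cite{Ram}. All local components are principal series, so $\tau_i$ is of
$\GL$-type. Assume that the $\tau_i$ are pairwise distinct.

We apply Theorem \ref{t:main} repeatedly to
$\phi=\tau_1\boxplus\dots\boxplus\tau_r\boxplus1$. In the resulting packet, take
the element which is unramified at all primes and generic at the real place. It
pairs trivially with the centralizer. We obtain a discrete automorphic
representation $\pi$ of $\mathrm{PGSp}_{4r}(\A)$, unramified at all primes, whose
Satake parameters satisfy
\[ \mathrm{spin}(c_p(\pi))=\bigotimes_{i=1}^r
\big(c_p(\pi_{2i-1})\oplus c_p(\pi_{2i})\big)\qquad\text{for every prime }p. \]
For $r=1$ this is the theta lift from $\GSO_4$ to $\GSp_4$. For $r\geq2$, the
statements (X1)--(X4) give this identity only up to a sign depending on $p$, and
only at the primes where $\pi$ is unramified.

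\begin{thebibliography}{CFGK23}

\bibitem[Art89]{ArtUnip} J.~Arthur, \emph{Unipotent automorphic representations:
conjectures}, Astérisque 171--172 (1989).

\bibitem[Art13]{Art} J.~Arthur, \emph{The endoscopic classification of
representations: orthogonal and symplectic groups}, AMS Colloquium Publications
61, 2013.

\bibitem[BZ76]{BZ} J.~Bernstein and A.~Zelevinsky, \emph{Representations of the
group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math.\
Surveys 31 (1976).

\bibitem[BW00]{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete
subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.

\bibitem[Bru56]{Bru} F.~Bruhat, \emph{Sur les représentations induites des
groupes de Lie}, Bull.\ Soc.\ Math.\ France 84 (1956).

\bibitem[CFGK23]{CFGK} Y.~Cai, S.~Friedberg, D.~Gourevitch and E.~Kaplan,
\emph{The generalized doubling method: $(k,c)$ models}, Proc.\ Amer.\ Math.\
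Soc.\ 151 (2023).

\bibitem[Gin08]{Gin} D.~Ginzburg, \emph{Endoscopic lifting in classical groups
and poles of tensor $L$-functions}, Duke Math.\ J.\ 141 (2008).

\bibitem[GRS11]{GRS} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{The descent map
from automorphic representations of $GL(n)$ to classical groups}, World
Scientific, 2011.

\bibitem[GGS17]{GGS1} R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Generalized and
degenerate Whittaker models}, Compos.\ Math.\ 153 (2017).

\bibitem[GGS21]{GGS2} R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Whittaker
supports for representations of reductive groups}, Ann.\ Inst.\ Fourier 71
(2021).

\bibitem[GOSS12]{GOSS} D.~Gourevitch, O.~Offen, S.~Sahi and E.~Sayag,
\emph{Existence of Klyachko models for $GL(n,\mathbb{R})$ and
$GL(n,\mathbb{C})$}, J.\ Funct.\ Anal.\ 262 (2012).

\bibitem[HS12]{HS} K.~Hiraga and H.~Saito, \emph{On $L$-packets for inner forms
of $SL_n$}, Mem.\ Amer.\ Math.\ Soc.\ 215 (2012).

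\bibitem[JS81]{JS} H.~Jacquet and J.~Shalika, \emph{On Euler products and the
classification of automorphic representations I, II}, Amer.\ J.\ Math.\ 103
(1981).

\bibitem[JS90]{JS2} H.~Jacquet and J.~Shalika, \emph{Exterior square
$L$-functions}, in Automorphic forms, Shimura varieties, and $L$-functions II,
Academic Press, 1990.

\bibitem[Jia14]{Jia} D.~Jiang, \emph{Automorphic integral transforms for
classical groups I: endoscopy correspondences}, Contemp.\ Math.\ 614 (2014).

\bibitem[JLS16]{JLS} D.~Jiang, B.~Liu and G.~Savin, \emph{Raising nilpotent
orbits in wave-front sets}, Represent.\ Theory 20 (2016).

\bibitem[JLZ13]{JLZ} D.~Jiang, B.~Liu and L.~Zhang, \emph{Poles of certain
residual Eisenstein series of classical groups}, Pacific J.\ Math.\ 264 (2013).

\bibitem[Kal18]{Kal} T.~Kaletha, \emph{Global rigid inner forms and
multiplicities of discrete automorphic representations}, Invent.\ Math.\ 213
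(2018).

\bibitem[Kot84]{Kot} R.~Kottwitz, \emph{Stable trace formula: cuspidal tempered
terms}, Duke Math.\ J.\ 51 (1984).

\bibitem[LS19]{LS} J.-P.~Labesse and J.~Schwermer, \emph{Central morphisms and
cuspidal automorphic representations}, J.\ Number Theory 205 (2019).

\bibitem[Mat04]{Mat} H.~Matumoto, \emph{On the representations of $Sp(p,q)$ and
$SO^*(2n)$ which are unitarily induced from derived functor modules}, Compos.\
Math.\ 140 (2004).

\bibitem[MW87]{MW1} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Modèles de
Whittaker dégénérés pour des groupes $p$-adiques}, Math.\ Z.\ 196 (1987).

\bibitem[MW95]{MW2} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral
decomposition and Eisenstein series}, Cambridge University Press, 1995.

\bibitem[Ram00]{Ram} D.~Ramakrishnan, \emph{Modularity of the Rankin--Selberg
$L$-series, and multiplicity one for $SL(2)$}, Ann.\ of Math.\ 152 (2000).

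\bibitem[SS90]{SS} S.~Sahi and E.~Stein, \emph{Analysis in matrix space and
Speh's representation}, Invent.\ Math.\ 101 (1990).

\bibitem[Sha81]{Sha} F.~Shahidi, \emph{On certain $L$-functions}, Amer.\ J.\
Math.\ 103 (1981).

\bibitem[SV80]{SV} B.~Speh and D.~Vogan, \emph{Reducibility of generalized
principal series representations}, Acta Math.\ 145 (1980).

\bibitem[Tad86]{Tad} M.~Tadi\'c, \emph{Classification of unitary representations
in irreducible representations of general linear group (non-archimedean case)},
Ann.\ Sci.\ École Norm.\ Sup.\ 19 (1986).

\bibitem[Taï17]{Tai} O.~Taïbi, \emph{On global rigid inner forms}, arXiv
preprint, 2017.

\bibitem[Vog86]{Vog} D.~Vogan, \emph{The unitary dual of $GL(n)$ over an
archimedean field}, Invent.\ Math.\ 83 (1986).

\bibitem[Xu18]{Xu1} B.~Xu, \emph{$L$-packets of quasisplit $GSp(2n)$ and
$GO(2n)$}, Math.\ Ann.\ 370 (2018).

\bibitem[Xu21]{Xu2} B.~Xu, \emph{Global $L$-packets of quasisplit $GSp(2n)$ and
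$GO(2n)$}, arXiv:2103.15300.

\bibitem[Zel80]{Zel} A.~Zelevinsky, \emph{Induced representations of reductive
$p$-adic groups II}, Ann.\ Sci.\ École Norm.\ Sup.\ 13 (1980).

\end{thebibliography}

\end{document}
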